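\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\Acal}{\mathcal A}
\newcommand{\Lcal}{\mathcal L}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fN}{\mathfrak N}
\newcommand{\fU}{\mathfrak U}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fP}{\mathfrak P}
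\newcommand{\fO}{\mathfrak O}
\newcommand{\Mup}{\mathsf M}
\newcommand{\Kup}{\mathsf K}
\newcommand{\Tup}{\mathsf T}
\newcommand{\Log}{\mathsf{Log}}
\newcommand{\Orb}{\mathsf{Orb}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\ev}{\operatorname{ev}}

\begin{document}

\title{Roots and logarithms beyond genus zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(X|D)$ be a simple normal crossings pair. We compare, in every genus, its logarithmic Gromov--Witten cycle with the constant term of the orbifold cycle of a strata blowup. For each curve class we give an explicit condition on the blowup, independent of the genus and the contact orders. Under this condition the difference is supported on maps having a cycle of components inside $D$ with a node at a crossing of $D$. In particular the two theories have the same $\lambda_g$-invariants in all genera. The condition is an iterated form of the slope-sensitivity of Battistella, Nabijou and Ranganathan. We show that the iteration cannot be omitted: in rank three, their genus zero comparison fails for an explicit slope-sensitive blowup. The proof replaces tropical smoothing on the blowup by an elimination argument, which produces logarithmic maps to the original pair.
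\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection{Overview}
Let $X$ be a smooth projective variety and $D=D_1+\ldots+D_k$ a simple normal crossings divisor. Curves in $X$ with fixed contact orders along $D$ can be counted using logarithmic stable maps \cite{Chen,AC,GS}. They can also be counted using twisted stable maps to the stack obtained by extracting an $r_j$-th root of each $D_j$. For large $r_j$ the orbifold invariants are polynomials in $r_1,\ldots,r_k$ \cite{TY2}. If $D$ is smooth, their constant terms are the logarithmic invariants \cite{ACW,TY1,FWY}.

If $D$ is singular this fails, already in genus zero \cite{NR,BNR}. Battistella, Nabijou and Ranganathan proposed to remedy the failure by blowing up strata of $D$. Their main theorem \cite[Theorem~X]{BNR} states that the genus zero orbifold invariants of any \emph{slope-sensitive} blowup are the logarithmic invariants of $(X|D)$. They conjectured an analogue in arbitrary genus \cite[Conjecture~W]{BNR}.

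We prove a comparison in arbitrary genus. It holds away from an explicit closed substack, which is empty in genus zero and on which $\lambda_g$ vanishes. We also show that the hypothesis of the genus zero theorem has to be strengthened when $D$ has triple points.

\subsection{Main results}
Numerical data $\Lambda$ consist of a genus $g$, a curve class $\beta$, and contact orders $c_1,\ldots,c_n\in\NN^k$ with $\sum_i c_{ij}=D_j\cdot\beta$. Let $W_i$ be the intersection of the $D_j$ with $c_{ij}>0$. Inside the space of stable maps to $X$, let
\[ \Kup_\Lambda\subseteq \Mup_\Lambda(X) \]
be the closed substack where each marking $p_i$ maps to $W_i$. The data $\Lambda$ lift canonically to every iterated strata blowup $(X^\dag|D^\dag)\to(X|D)$ \cite[Section~3.5]{BNR}. By pushforward we obtain two classes
\[ [\Log_\Lambda(X|D)]^{\vir},\quad [\Orb_\Lambda(X^\dag|D^\dag)]^{\vir}_0\quad\in A_*(\Kup_\Lambda), \]
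where the subscript denotes the constant term in the rooting parameters.

A \textbf{trapped cycle} of a map $C\to X$ is a cycle of length at least two in the dual graph of $C$, such that all of its components map into $D$ and at least one of its nodes maps to the singular locus of $D$. Trapped cycles persist under specialisation, so the maps which have one form a closed substack $\Tup_\Lambda\subseteq\Kup_\Lambda$.

In Section~\ref{sec: sensitivity} we attach to $\beta$ an explicit finite set of linear forms on $\RR^k$. A blowup is \textbf{$\beta$-sensitive} if none of these forms changes sign on a cone of its fan. Such blowups exist, and any further blowup of one is again $\beta$-sensitive.

\begin{mainthm}\label{thm: main}
Let $(X^\dag|D^\dag)\to(X|D)$ be a $\beta$-sensitive blowup. For all numerical data $\Lambda$ of class $\beta$, with any genus and any contact orders, the difference
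\[ [\Orb_\Lambda(X^\dag|D^\dag)]^{\vir}_0-[\Log_\Lambda(X|D)]^{\vir} \]
lies in the image of $A_*(\Tup_\Lambda)\to A_*(\Kup_\Lambda)$.
\end{mainthm}

Thus the cycles are equal in genus zero, and in every genus they agree over the locus of treelike curves. In the following numerical consequence, the $\psi$-classes are pulled back from $\Mup_\Lambda(X)$.

\begin{maincor}\label{cor: lambda}
In the situation of Theorem~\ref{thm: main}, for all $\alpha_i\in H^*(W_i)$ and $a_i\geq 0$,
\[ \int_{[\Orb_\Lambda(X^\dag|D^\dag)]^{\vir}_0}\lambda_g\prod_{i=1}^n\psi_i^{a_i}\ev_i^*\alpha_i=\int_{[\Log_\Lambda(X|D)]^{\vir}}\lambda_g\prod_{i=1}^n\psi_i^{a_i}\ev_i^*\alpha_i. \]
The same holds with $\lambda_g$ replaced by the class of any closed subvariety of $\overline{\mathcal M}_{g,n}$ consisting of curves of compact type, for example a point.
\end{maincor}

So \cite[Conjecture~W]{BNR} holds for $\lambda_g$-invariants and for invariants with fixed domain, and a single blowup serves for all genera. The $\lambda_g$-invariants are the ones which occur in refined curve counting on surfaces \cite{Bou}. Insertions from the strata of a given blowup are covered by applying the theorem to that blowup.

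\subsection{Sensitivity}
Our linear forms are obtained from the coordinates on $\RR^k$ by repeated Fourier--Motzkin elimination along the possible slopes of edges. Slope-sensitivity in the sense of \cite[Section~4]{BNR} corresponds to the first round of elimination. For $k=2$ later rounds give nothing new. For $k=3$ they are needed, even in genus zero.

\begin{mainthm}\label{thm: example}
Let $X=\PP^7\times\PP^{13}$, and let $D_1,D_2,D_3$ be general divisors of bidegrees $(3,9)$, $(3,5)$, $(3,1)$. Take $g=0$, $\beta=(1,1)$, and two markings with contact orders $(1,2,3)$ and $(11,6,1)$. There is an iterated strata blowup $(X^\dag|D^\dag)$, slope-sensitive for these data, such that for every ample class $\eta$ on $X$
\[ \int_{[\Orb_\Lambda(X^\dag|D^\dag)]^{\vir}}\ev_1^*\eta^{17}\;>\;\int_{[\Log_\Lambda(X|D)]^{\vir}}\ev_1^*\eta^{17}. \]
\end{mainthm}

Hence \cite[Theorem~X]{BNR} does not hold as stated in rank three. Remark~\ref{rem: gap} locates the step which fails. The conclusion that the genus zero orbifold invariants of blowups converge to the logarithmic invariants is nevertheless correct, by Theorem~\ref{thm: main}.

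\subsection{Context}
We keep the framework of \cite{BNR}, in which a naive theory mediates between roots and logarithms and the comparison is made over the universal target. The positive genus input is the theorem for smooth pairs of Tseng and You \cite{TY1}, in the form for cycles given by Fan, Wu and You \cite{FWY}. The corresponding universal spaces are studied by Crumplin \cite{Cru}. The mechanism behind Theorem~\ref{thm: example} is the rank two phenomenon found by Nabijou and Ranganathan \cite[Section~1]{NR}, which here occurs at a stratum created by the blowup.

The excluded locus has a precedent. Holmes, Pixton and Schmitt show that double ramification cycles are multiplicative over treelike curves, but not on all of $\overline{\mathcal M}_{g,n}$ \cite{HPS}.

Slope-sensitive blowups also appear in the genus zero comparison for negative contact orders \cite{BNR2}, which is applied in \cite{Joh}. We do not treat negative contact orders.

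\subsection{Future work}
We do not prove \cite[Conjecture~W]{BNR} for arbitrary insertions, and we do not claim that the remaining class on $\Tup_\Lambda$ vanishes. A trapped cycle imposes a closing condition on edge lengths, and our method gives no control over it. We also do not know the least number of rounds of elimination that suffices in general. Theorem~\ref{thm: example} shows that it exceeds one.

\subsection{Strategy}
Section~\ref{sec: essentials} expresses the existence of a logarithmic lift as the solvability of binomial equations, one for each node. Section~\ref{sec: orbifold} identifies the constant term with the naive class. Naive maps to $X^\dag$ need not lift to logarithmic maps to $X^\dag$, so we lift their images in $X$ instead. These images are described in Section~\ref{sec: blowups}.

A naive map to $X^\dag$ gives an approximate solution of the equations, and the approximation improves as the fan is refined. In Section~\ref{sec: sensitivity} we correct an approximate solution across one edge, at the cost of one round of elimination. Section~\ref{sec: comparison} repeats this along a forest and deduces Theorem~\ref{thm: main} by a dimension argument. Section~\ref{sec: example} proves Theorem~\ref{thm: example}.

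\subsection*{Conventions and notation}
We work over $\CC$ and assume $(g,n)\neq(1,0)$. We assume that every nonempty intersection of the $D_j$ is connected. This can be arranged by a preliminary blowup, which preserves the logarithmic cycle \cite{AW}.

Chow groups have rational coefficients. For Artin stacks we use the theory of \cite{Kre}, with the proper pushforward of \cite[Appendix~B]{BS} and the virtual pullbacks of \cite{Man}. Universal stacks are restricted, where necessary, to open substacks of finite type containing the images of the geometric moduli spaces.

\section{Logarithmic essentials}\label{sec: essentials}

\subsection{Logarithmic and naive loci}
Let $\Acal=[\mathbb A^1/\mathbb G_m]$. Let $\fM$ be the stack of $n$-marked prestable curves of genus $g$, which is smooth of dimension $d=3g-3+n$. The stack $\fM(\Acal^k)$ parametrises such curves together with line bundles and sections $(L_j,s_j)$, where $\deg L_j=\sum_i c_{ij}$. The divisor $D$ defines a morphism
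\[ p\colon\Mup_\Lambda(X)\to\fM(\Acal^k). \]
It has a perfect obstruction theory dual to $R\pi_*f^*T^{\log}_{X|D}$, and hence a virtual pullback $p^!$ \cite[Section~2.2]{BNR}.

Let $\fU\subseteq\fM(\Acal^k)$ be the locus where the curve is smooth and each $s_j$ has divisor $\sum_ic_{ij}p_i$. It is isomorphic to the stack of smooth marked curves, so its closure $\fL$ is irreducible of dimension $d$. The stack of logarithmic maps to $\Acal^k$ contains $\fU$ as a dense open substack, and its fundamental class pulls back to the logarithmic virtual class \cite[Section~1.6]{AW}. It is finite over $\fM(\Acal^k)$; see \cite{Wise} and \cite[Section~5.2]{BNR}. Therefore $\fL$ is the locus of maps which admit a logarithmic lift, and
\begin{equation}\label{eqn: log class}
[\Log_\Lambda(X|D)]^{\vir}=p^![\fL].
\end{equation}

Write $\fL_j\subseteq\fM(\Acal)$ for the same locus formed from the $j$-th divisor alone. The \textbf{naive locus} and its virtual class are
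\[ \fN=\fL_1\times_\fM\cdots\times_\fM\fL_k\subseteq\fM(\Acal^k),\qquad[\fN]^{\vir}=\Delta^!\big([\fL_1]\times\cdots\times[\fL_k]\big)\in A_d(\fN), \]
where $\Delta\colon\fM\to\fM^k$ is the diagonal. These are the images of the universal naive space of \cite{BNR} and of its class. The substack $\fU$ is open in $\fN$, and $[\fN]^{\vir}$ restricts to $[\fU]$.

\subsection{Monomial data}
We describe the points of $\fL$ explicitly. Descriptions of this kind are familiar; compare \cite{FT}.

Let $G=\{at^\lambda: a\in\CC^\times,\ \lambda\in\QQ\}$ be the multiplicative group of monomials in a formal variable $t$. It is divisible. Put $\nu(at^\lambda)=\lambda$, and let $\lim at^\lambda$ be $0$, $a$ or $\infty$ according as $\lambda$ is positive, zero or negative. For $\tau\in G$ and $m\in\ZZ^k$ write $\tau^m=(\tau^{m_1},\ldots,\tau^{m_k})$. For $y\in G^k$ and an integral linear form $h$ with coefficients $h_j$ write $y^h=\prod_jy_j^{h_j}$.

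Let $C$ be a marked curve with dual graph $\Gamma$, and fix a local coordinate on each branch of each node.

\begin{definition}
A \textbf{monomial datum} on $C$ consists of a point $x_v\in\CC^k$ for each vertex, and a slope $m_{\vec e}\in\ZZ^k$ and gluing constant $\gamma_{\vec e}\in(\CC^\times)^k$ for each oriented edge. Reversing the edge negates the slope and inverts the gluing constant. For $\vec e$ from $v$ to $w$ we require
\[ m_{\vec e,j}>0\ \Longrightarrow\ x_{w,j}=0,\qquad m_{\vec e,j}=0\ \Longrightarrow\ x_{w,j}=\gamma_{\vec e,j}\,x_{v,j}. \]
A \textbf{solution} of the datum consists of $\tau_e\in G$ with $\nu(\tau_e)>0$ and $y_v\in G^k$ with $\lim y_v=x_v$, such that for every $\vec e$ from $v$ to $w$
\begin{equation}\label{eqn: edge equation}
y_w=\gamma_{\vec e}\;\tau_e^{m_{\vec e}}\,y_v.
\end{equation}
\end{definition}

A monomial datum defines a map $C\to\Acal^k$. On the normalisation of $C_v$ take the line bundle $\OO(\sum m_{\vec e,j}q_{\vec e}+\sum c_{ij}p_i)$, where the $q_{\vec e}$ are the branches of nodes corresponding to edges leaving $v$. Its section is the constant function $x_{v,j}$. At a node with coordinates $\zeta$ on the side of $v$ and $\zeta'$ on the side of $w$, glue the generator $\zeta^{-m_{\vec e,j}}$ to $\gamma_{\vec e,j}(\zeta')^{m_{\vec e,j}}$. The two requirements ensure that the sections are regular and agree at the nodes. The degrees satisfy the balancing condition
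\begin{equation}\label{eqn: balancing}
\deg L_j|_{C_v}=\sum_{\vec e\text{ leaving }v}m_{\vec e,j}+\sum_{p_i\in C_v}c_{ij}.
\end{equation}
Tensor product of pairs adds the slopes and multiplies the $\gamma$ and the $x$.

\begin{lemma}\label{lem: log criterion}
A map $C\to\Acal^k$ lies in $\fL$ if and only if it is defined by a monomial datum which has a solution.
\end{lemma}

\begin{proof}
Any logarithmic map over a point can be pulled back to a base with monoid $\CC^\times\times t^{\NN/b}\subseteq G$, for a positive integer $b$. Conversely, finitely many elements of $G$ with $\nu\geq 0$ always lie in such a monoid. A logarithmic enhancement of $C$ over this base has relations $\zeta\zeta'=\tau_e$ at the nodes, and every choice of $\tau_e$ with $\nu(\tau_e)>0$ occurs.

A logarithmic map to $\Acal^k$ is then a piecewise linear map $\alpha$ to $\RR^k_{\geq0}$ from the graph with edge lengths $\nu(\tau_e)$ \cite[Proposition~2.10]{ACGS}. Let $m_{\vec e}$ be its slopes, choose $y_v$ with $\nu(y_v)=\alpha(v)$, and define $\gamma_{\vec e}$ by \eqref{eqn: edge equation}. This gives a monomial datum $(m,\gamma,\lim y)$ with a solution, and every datum with a solution arises in this way.

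It remains to see that the datum defines the underlying map. We may take $k=1$. The lifts of $\alpha$ to the logarithmic structure of $C$ form the torsor of $L^{-1}$, and the structure map to $\OO_C$ is $s$. On the normalisation of $C_v$ the lifts are the elements $y_v\phi$, with $\phi$ a local generator of $\OO(-\sum m_{\vec e}q_{\vec e}-\sum c_ip_i)$. They map to $(\lim y_v)\phi$. At a node we have $y_v\zeta^{m}=\gamma^{-1}y_w(\zeta')^{-m}$. Dualising gives the line bundle and section described above.
\end{proof}

\section{Naive--orbifold comparison in arbitrary genus}\label{sec: orbifold}

\noindent The following step was anticipated in \cite[Section~2.3]{BNR}. We deduce it from the theorem for smooth projective pairs. The passage to the universal target uses approximation by projective spaces, a technique we take from \cite{BHPSS}.

\begin{proposition}\label{prop: constant term}
For all sufficiently large $r_1,\ldots,r_k$, the class $[\Orb_\Lambda(X|D)]^{\vir}\in A_*(\Kup_\Lambda)$ is a polynomial in $r_1,\ldots,r_k$, with constant term $p^![\fN]^{\vir}$.
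\end{proposition}

\begin{proof}
For $k=1$ this is known. Polynomiality in $A_*(\Kup_\Lambda)$ is \cite[Theorem~3.1]{FWY}, and the constant term is the pushforward of the relative virtual class \cite[Section~3.1]{FWY}. The latter is the logarithmic class \eqref{eqn: log class} by \cite{AMW}. We reduce to this case. All classes are taken on the closed substacks where $s_j(p_i)=0$ whenever $c_{ij}>0$.

\smallskip\noindent\textbf{Step I: product formula.}
Let $\fP_{\vec r}$ be the smooth stack of twisted curves with line bundles $\Lcal_1,\ldots,\Lcal_k$ satisfying three conditions: $\Lcal_j^{r_j}$ descends to the coarse curve, $\Lcal_j$ has age $c_{ij}/r_j$ at $p_i$, and the isotropy groups act faithfully on $\bigoplus_j\Lcal_j$. Let $\fO_{\vec r}\to\fP_{\vec r}$ parametrise sections of the $\Lcal_j$, with the obstruction theory given by $R\pi_*\bigoplus_j\Lcal_j$. Taking $r_j$-th powers defines a proper morphism $\fO_{\vec r}\to\fM(\Acal^k)$. Its base change along $p$ is $\Orb_\Lambda(X|D)$, whose virtual class is $p^![\fO_{\vec r}]^{\vir}$. See \cite[Section~5.2]{ACW} and \cite[Section~2.3]{BNR}; the genus plays no role in these statements.

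Partial coarsening of the curve gives a proper morphism
\[ \fP_{\vec r}\to\fP_{r_1}\times_\fM\cdots\times_\fM\fP_{r_k}. \]
It is an isomorphism over smooth curves. Both sides are flat over $\fM$, because the stack of twisted curves is \cite{Ols}. Hence $[\fP_{\vec r}]$ pushes forward to the fundamental class of the target, which is $\Delta^!\prod_j[\fP_{r_j}]$. Partial coarsening does not change $R\pi_*\Lcal_j$. So $\fO_{\vec r}\to\fP_{\vec r}$, with its obstruction theory, is a base change of $\prod_j\fO_{r_j}\to\prod_j\fP_{r_j}$. Virtual pullback commutes with $\Delta^!$ and with proper pushforward. Writing $o_j(r_j)$ for the pushforward of $[\fO_{r_j}]^{\vir}$ to $\fM(\Acal)$, we obtain
\begin{equation}\label{eqn: product}
[\Orb_\Lambda(X|D)]^{\vir}=p^!\Delta^!\big(o_1(r_1)\times\cdots\times o_k(r_k)\big).
\end{equation}

\smallskip\noindent\textbf{Step II: approximation.}
Call a line bundle on a curve \emph{positive} if it is ample and globally generated, with vanishing $H^1$. Choose a line bundle $M_0$ on the universal curve over $\Mup_\Lambda(X)$ such that $M_0$ and all $M_0\otimes f^*\OO(D_j)$ are positive on fibres. Let $\mathfrak B\to\fM$ be the Picard stack of line bundles $M$ of the same degree as $M_0$. Let $\mathfrak W_j\subseteq\fM(\Acal)\times_\fM\mathfrak B$ be the open substack where $M$ and $M\otimes L_j$ are positive. It has finite type. We claim that the pullback of $o_j(r)$ to $\mathfrak W_j$ is polynomial for large $r$, with constant term the pullback of $[\fL_j]$.

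Let $F\to\mathfrak W_j$ parametrise a basepoint-free $(N+1)$-tuple of sections of $M\otimes L_j$ and one of $M$. It is open in a vector bundle, with complement of codimension at least $N$ in each fibre. For $N$ large, pullback to $F$ is therefore injective on the Chow group in question.

The stack $F$ is open in a space of stable maps to the total space $Y^\circ$ of $\OO(1,-1)$ over $\PP^N\times\PP^N$. It is thus also open in the space of stable maps to the projective completion $Y$. Let $E\subseteq Y$ be the zero section. On $Y^\circ$ the bundle $T^{\log}_{Y|E}$ is a quotient of $\OO(1,0)^{N+1}\oplus\OO(0,1)^{N+1}$. The obstructions for $F\to\fM(\Acal)$ therefore vanish, and the virtual pullback to $F$ is the smooth pullback. The claim follows by restricting to $F$ the case $k=1$ of the proposition for $(Y|E)$.

\smallskip\noindent\textbf{Step III: conclusion.}
Let $W\subseteq\Kup_\Lambda\times_\fM\mathfrak B$ be the open substack where $M$ and all $M\otimes L_j$ are positive. Smooth pullback commutes with $p^!$ and $\Delta^!$. By \eqref{eqn: product} and Step~II, the proposition holds after pullback to $W$. The smooth morphism $W\to\Kup_\Lambda$ has the section $M_0$, and the Gysin map of this section is a left inverse to the pullback. So the proposition holds on $\Kup_\Lambda$.
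\end{proof}

\section{Geometry of naive maps to a blowup}\label{sec: blowups}

\subsection{Setup}
Let $\Sigma\subseteq\RR^k_{\geq0}$ be the fan of $(X|D)$ and $\Acal_X\subseteq\Acal^k$ the corresponding open substack. An iterated strata blowup corresponds to a smooth subdivision $\Sigma^\dag$, whose primitive ray generators we denote by $u_\rho$. We have $X^\dag=X\times_{\Acal_X}\Acal_{X^\dag}$, where the projective morphism $\Acal_{X^\dag}\to\Acal_X$ is given by
\[ (L_j,s_j)=\bigotimes_\rho(L_\rho,s_\rho)^{\otimes u_{\rho,j}}. \]
Fix a relatively ample line bundle $\Theta=\bigotimes_\rho L_\rho^{\theta_\rho}$. The lifted contact orders $c^\dag_{i\rho}$ are the coordinates of $c_i$ in a cone of $\Sigma^\dag$ containing it.

We use the following variant of a construction of Abramovich and Wise \cite[Section~1.6]{AW}. Let $\fM'$ parametrise maps $C^\dag\to\Acal_{X^\dag}$ lying over maps $C\to\Acal_X$, where $\kappa\colon C^\dag\to C$ is a contraction of rational trees respecting the markings. We impose stability: a contracted component on which every $L_\rho$ has degree zero must have at least three special points. A contracted component maps to a fibre of $\Acal_{X^\dag}\to\Acal_X$, so $\Theta$ has positive degree on it unless every $L_\rho$ has degree zero.

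\begin{lemma}\label{lem: universal blowup}
The projection $\fM'\to\fM(\Acal_{X^\dag})$ is \'etale, and the projection $\Phi\colon\fM'\to\fM(\Acal_X)$ is proper and of Deligne--Mumford type. Moreover $\Mup_\Lambda(X^\dag)=\Mup_\Lambda(X)\times_{\fM(\Acal_X)}\fM'$, compatibly with obstruction theories.
\end{lemma}

\begin{proof}
A contraction extends uniquely over a deformation of $C^\dag$ \cite{Beh}. The pairs $(L_j,s_j)$ have degree zero on contracted components, so they descend uniquely. This proves the first claim.

Over a family $C\to\Acal_X$, the stack $\fM'$ is the locus of contractions in a proper stack of stable maps to $C\times_{\Acal_X}\Acal_{X^\dag}$. This locus is open and closed. To see that it is closed, add general markings to make $C$ stable. Then $\kappa$ is a contraction exactly when it is the stabilisation, and $\overline{\mathcal M}_{g,n'}$ is separated.

The fibre product description follows from $X^\dag=X\times_{\Acal_X}\Acal_{X^\dag}$, with $\kappa$ the stabilisation of $C^\dag\to X$. The obstruction theories agree because $T^{\log}_{X^\dag|D^\dag}$ is the pullback of $T^{\log}_{X|D}$ and $R\kappa_*\OO=\OO$.
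\end{proof}

Let $\fN^\dag\subseteq\fM'$ be the preimage of the naive locus for $X^\dag$, with the pulled back virtual class. Proposition~\ref{prop: constant term} and Lemma~\ref{lem: universal blowup} give
\begin{equation}\label{eqn: orb class}
[\Orb_\Lambda(X^\dag|D^\dag)]^{\vir}_0=p^!\,\Phi_*[\fN^\dag]^{\vir}.
\end{equation}

\subsection{Cones and chains}
Fix a point of $\fN^\dag$, with dual graphs $\Gamma^\dag$ and $\Gamma$. By Lemma~\ref{lem: log criterion}, each $(L_\rho,s_\rho)$ is defined by a rank one monomial datum $(m^\dag_\rho,\gamma^\dag_\rho,x^\dag_\rho)$ with a solution $(\tau_{e,\rho},y_{v,\rho})$. Put
\[ m_{\vec e}=\sum_\rho m^\dag_{\vec e,\rho}u_\rho,\qquad\gamma_{\vec e}=\prod_\rho(\gamma^\dag_{\vec e,\rho})^{u_\rho},\qquad z_v=\prod_\rho y_{v,\rho}^{u_\rho},\qquad x_v=\lim z_v. \]
The composite $C^\dag\to\Acal_X$ is defined by the datum $(m,\gamma,x)$. For $\vec e$ from $v$ to $w$ we have
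\begin{equation}\label{eqn: approximate}
z_w=\gamma_{\vec e}\,z_v\prod_\rho\tau_{e,\rho}^{\,m^\dag_{\vec e,\rho}u_\rho}.
\end{equation}
This falls short of \eqref{eqn: edge equation} because $\tau_{e,\rho}$ depends on $\rho$.

Let $\sigma_v\in\Sigma^\dag$ be the cone spanned by the $u_\rho$ for which $s_\rho$ vanishes identically on the component $v$. Define $\sigma_e$ in the same way using the node $e$. If $u_\rho\notin\sigma_e$ then $m^\dag_{\vec e,\rho}=0$. So the $m^\dag_{\vec e,\rho}$ are the coordinates of $m_{\vec e}$ with respect to the generators of $\sigma_e$. If $\vec e$ leaves $v$ and $u_\rho\in\sigma_e\setminus\sigma_v$, then $m^\dag_{\vec e,\rho}>0$. This gives two rules for an edge from $v$ to $w$.
\begin{enumerate}
\item[(R1)] The relative interior of $\sigma_e$ contains $\xi+\epsilon m_{\vec e}$, for $\xi$ in the relative interior of $\sigma_v$ and $\epsilon>0$ small.
\item[(R2)] The cone $\sigma_w$ is obtained from $\sigma_e$ by discarding some, possibly none, of the generators with respect to which $m_{\vec e}$ has negative coordinate.
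\end{enumerate}

\begin{lemma}\label{lem: chains}
\begin{enumerate}[(i)]
\item Each positive-dimensional fibre of $\kappa$ is a chain of two-pointed rational curves lying over a node or a marking. The slope $m$ is constant along the chain, and equals $c_i$ over $p_i$.
\item The edges along a chain, including those which attach it, have distinct cones. If $v$ is contracted and $e$ is an edge at $v$, then $\sigma_v\neq\sigma_e$.
\item There is no chain over a loop of $\Gamma$, and loops have $m=0$ and $\gamma=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose a contracted component has only one special point. By \eqref{eqn: balancing} its edge has $m=0$, hence $m^\dag=0$, and the component is unstable. So the fibres are chains, and the statement on slopes is again \eqref{eqn: balancing}.

(ii) Put $\theta(\vec e)=\sum_\rho\theta_\rho m^\dag_{\vec e,\rho}$. The degree of $\Theta$ on each component of the chain is positive, so $\theta$ strictly increases along it. Two edges with the same cone would have the same $m^\dag$, which proves the first claim. Suppose $\sigma_v=\sigma_e$. The cone of the other special point of $v$ contains $\sigma_v$. By uniqueness of coordinates, $m^\dag$ is then the same on both sides of $v$, with $c_i^\dag$ in place of $m^\dag$ at a marking. This contradicts stability.

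(iii) Let $\vec e_0,\ldots,\vec e_s$ be the path over a loop at $v$. On a two-pointed $\PP^1$ consider the constants $x_v^\dag$ with outgoing slopes $m^\dag_{\vec e_0}$ and $-m^\dag_{\vec e_s}$. These define a map $\PP^1\to\Acal_{X^\dag}$. Every $L_j$ has degree zero on it, so it lies in a fibre over $\Acal_X$. The degree $\theta(\vec e_0)-\theta(\vec e_s)$ of $\Theta$ is therefore non-negative, which forces $s=0$. For a loop of $\Gamma^\dag$, equation \eqref{eqn: edge equation} in rank one gives $m^\dag_\rho=0$ and $\gamma^\dag_\rho=1$.
\end{proof}

From now on we use reciprocal coordinates at the two special points of each contracted component. Then $C\to\Acal_X$ is also defined by a monomial datum. It has the same $x_v$, and each edge of $\Gamma$ carries the common slope and the product of the gluing constants of the path above it.

\begin{lemma}\label{lem: main part}
The substack $\fU$ is open in $\Phi(\fN^\dag)$, and $\Phi_*[\fN^\dag]^{\vir}$ restricts to $[\fU]$.
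\end{lemma}

\begin{proof}
A map defined by a monomial datum lies in $\fU$ exactly when $C$ is smooth and no section is identically zero. This is an open condition. The strict transform of such a map has contact orders $c_i^\dag$, so it accounts for the whole degree of $\Theta$ and there are no chains. Thus the preimage of $\fU$ is the corresponding open substack for $X^\dag$, and it maps isomorphically.
\end{proof}

\section{Iterated sensitivity}\label{sec: sensitivity}

\subsection{Elimination}
Below, $H$ always denotes a finite set of integral linear forms on $\RR^k$ with $H=-H$. Let $m\in\ZZ^k$. For $h,h'\in H$ with $h(m)>0$ and $h'(m)>0$ put
\[ [h,h']_m=\frac{h'(m)\,h-h(m)\,h'}{\gcd(h(m),h'(m))}. \]
Let $E_m(H)$ be the union of $H$ with all these forms. The new forms vanish on $m$, so $E_m\circ E_m=E_m$. Also $E_{-m}=E_m$, and $E_0$ is the identity.

Let $\ell_1,\ldots,\ell_k$ be the coordinate forms. For a nonempty finite set $S\subseteq\ZZ^k$ define
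\[ H_0(S)=H_0=\{\pm\ell_1,\ldots,\pm\ell_k\},\qquad H_{N+1}(S)=\bigcup_{m\in S}E_m(H_N(S)). \]
A fan \textbf{respects} $H$ if no element of $H$ takes both a positive and a negative value on one of its cones.

\begin{definition}
Let $\delta_j$ be the maximum of $D_j\cdot\beta'$ over all decompositions $\beta=\beta'+\beta''$ into effective, possibly zero, classes. Put
\[ \delta=\delta_1+\ldots+\delta_k,\qquad S_\beta=\{m\in\ZZ^k:|m_j|\leq\delta_j\text{ for all }j\}. \]
A blowup is \textbf{$\beta$-sensitive} if $\Sigma^\dag$ respects $H_\delta(S_\beta)$.
\end{definition}

If $D_j$ is nef then $\delta_j=D_j\cdot\beta$. If $k=2$ and the two components meet, the condition says that every nonzero lattice point of $[0,\delta_1]\times[0,\delta_2]$ lies on a ray.

\subsection{Existence}
The next lemma is due to De Concini and Procesi \cite{DP}. We include the proof because Section~\ref{sec: example} uses the procedure.

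\begin{lemma}\label{lem: existence}
Let $h$ be an integral linear form. A smooth fan can be made to respect $\pm h$ by a sequence of stellar subdivisions of two-dimensional cones on which $h$ changes sign. In particular, $\beta$-sensitive blowups exist.
\end{lemma}

\begin{proof}
Call a cone $\langle u,u'\rangle$ \emph{bad} if $h(u)>0>h(u')$, and give it weight $h(u)-h(u')\geq2$. Subdivide a bad cone of maximal weight. A new bad cone has the form $\langle u+u',w\rangle$, and by symmetry we may suppose $h(u+u')>0>h(w)$. Its weight is less than that of the old bad cone $\langle u,w\rangle$. So the number of bad cones of the maximal weight drops, and the procedure terminates.
\end{proof}

The procedure also terminates if one fixed bad cone of weight $2$ is never subdivided. That cone is then the only bad one left.

\subsection{Properties: crossing an edge}
Let $y,z\in G^k$. Write $y\equiv_Hz$ if $\lim y^h=\lim z^h$ for all $h\in H$. Write $y\to_{m,H}z$ if for all $h\in H$
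\begin{align*}
h(m)=0\ &\Longrightarrow\ \lim y^h=\lim z^h,\\
h(m)>0\ &\Longrightarrow\ \lim y^h=\infty\ \text{ or }\ \lim z^h=0.
\end{align*}
This relation is transitive and depends only on the classes of $y$ and $z$ under $\equiv_H$. It is preserved when both are multiplied by the same element of $(\CC^\times)^k$. It holds when $z=\tau^my$ with $\nu(\tau)>0$. We show that it also holds along the edges of a naive map, and then prove a converse.

\begin{lemma}\label{lem: edges}
Suppose $\Sigma^\dag$ respects $H$. For a point of $\fN^\dag$ and an edge $\vec e$ of $\Gamma$ from $v$ to $w$, we have $\gamma_{\vec e}\,z_v\to_{m_{\vec e},H}z_w$.
\end{lemma}

\begin{proof}
By transitivity it suffices to treat an edge of $\Gamma^\dag$. Let $h$ be non-negative on $\sigma_e$. Then $\nu(z_v^h)=\sum_\rho h(u_\rho)\nu(y_{v,\rho})$ is a sum of non-negative terms, and likewise for $w$. Consider the terms of
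\[ h(m_{\vec e})=\sum_\rho h(u_\rho)\,m^\dag_{\vec e,\rho}. \]
A positive term has $\nu(y_{w,\rho})>0$ and so forces $\lim z_w^h=0$. A negative term forces $\lim z_v^h=0$. If all terms vanish then $z_w^h=(\gamma_{\vec e}z_v)^h$ by \eqref{eqn: approximate}.

Hence $\lim z_w^h=0$ if $h(m_{\vec e})>0$, and $\lim z_v^{-h}=\infty$ if $h(m_{\vec e})<0$. If $h(m_{\vec e})=0$, either all terms vanish or both signs occur, and in both cases $\lim(\gamma_{\vec e}z_v)^h=\lim z_w^h$. These are the required conditions for $h$ and $-h$.
\end{proof}

\begin{lemma}[Elimination]\label{lem: elimination}
Suppose $E_m(H)=H$ and $y\to_{m,H}z$. Then there is $\tau\in G$ with $\nu(\tau)>0$ and $\tau^my\equiv_Hz$.
\end{lemma}

\begin{proof}
Forms vanishing on $m$ impose no condition on $\tau$. Since $H=-H$, we need only consider $H_+=\{h\in H:h(m)>0\}$. For $h\in H_+$ put
\[ a_h=-\nu(y^h)/h(m),\qquad b_h=-\nu(z^h)/h(m). \]
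The form $[h,h']_m$ lies in $H$ and vanishes on $m$, so it has the same limit at $y$ and at $z$. Hence $a_h-a_{h'}$ and $b_h-b_{h'}$ have the same sign, where zero counts as a sign. Moreover $b_h\geq0$ means $\lim z^h\neq0$, which implies $a_h>0$.

It follows that there is a rational $\lambda>0$ such that $a_h-\lambda$ has the sign of $b_h$ for every $h\in H_+$. Indeed, if some $b_h$ is zero, take $\lambda=a_h$. Otherwise take a positive $\lambda$ above every $a_h$ with $b_h<0$ and below every $a_h$ with $b_h>0$. Any $\tau$ with $\nu(\tau)=\lambda$ then satisfies $\lim(\tau^my)^h=\lim z^h$ whenever $b_h\neq0$.

It remains to treat $J=\{h\in H_+:b_h=0\}$, which we may assume nonempty. We need
\[ \tau^{h(m)}=(z/y)^h\qquad\text{for }h\in J. \]
For $h,h'\in J$ the common limit of $[h,h']_m$ at $y$ and $z$ lies in $\CC^\times$, so $(z/y)^{[h,h']_m}=1$. In other words, the elements $(z/y)^h$ satisfy the primitive relation between each pair of the integers $h(m)$. These pairwise relations generate all linear relations among the $h(m)$. This can be checked after localising at a prime, where one of the integers divides the others.

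So $h(m)\mapsto(z/y)^h$ defines a homomorphism from a subgroup of $\ZZ$ to $G$. It extends to $\ZZ$ because $G$ is divisible. The image $\tau$ of $1$ solves the equations and has $\nu(\tau)=\lambda$.
\end{proof}

\section{Logarithmic--naive comparison}\label{sec: comparison}

\subsection{Lifting along a forest}
Fix a point of $\fN^\dag$ whose image $C\to\Acal_X$ has no trapped cycle. Call a vertex of $\Gamma$ \emph{external} if $x_v\in(\CC^\times)^k$. Call an edge \emph{singular} if at least two of the $s_j$ vanish at its node.

Form a graph $\Gamma^\sharp$ from $\Gamma$ by deleting the loops and splitting each external vertex into univalent copies, one for each edge at it. There are no trapped cycles, so every singular edge is a bridge of $\Gamma^\sharp$. The connected components left after deleting the singular edges will be called \emph{clusters}. The clusters and the singular edges form a forest.

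Choose a root in each tree of this forest. For a cluster $K$ define recursively
\[ H(K)=H_0\cup\bigcup_{K'}E_{m_{\vec e}}(H(K')), \]
where $K'$ runs over the children of $K$ and $\vec e$ joins $K$ to $K'$. The set attached to a root contains all the others in its tree.

\begin{proposition}\label{prop: lifting}
If $\Sigma^\dag$ respects $H(K)$ for every root $K$, then $C\to\Acal_X$ lies in $\fL$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem: log criterion} it suffices to solve the datum $(m,\gamma,x)$ on $\Gamma$. Loops impose no condition, by Lemma~\ref{lem: chains}(iii).

The blowup is an isomorphism away from the singular locus of the divisor. So at a node of $C^\dag$ lying over a non-singular edge, at most one $s_\rho$ vanishes, and \eqref{eqn: approximate} takes the form \eqref{eqn: edge equation}. Thus the $z_v$ already solve the equations within each cluster, for suitable $\tau_e$.

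We work outwards from the roots, constructing a solution with $y_v\equiv_{H(K)}z_v$ for $v\in K$. On a root take $y_v=z_v$. Suppose $K$ has been treated, and let $\vec e$ join $v\in K$ to a vertex $w$ of a child $K'$. Put $H=E_{m_{\vec e}}(H(K'))\subseteq H(K)$. By Lemma~\ref{lem: edges} and the inductive hypothesis,
\[ \gamma_{\vec e}\,y_v\to_{m_{\vec e},H}z_w. \]
Lemma~\ref{lem: elimination} gives $\tau_e$ with $\nu(\tau_e)>0$ such that $y_w=\gamma_{\vec e}\tau_e^{m_{\vec e}}y_v$ satisfies $y_w\equiv_Hz_w$.

If $K'$ has no edges, the step is complete. Otherwise $w$ lies on a non-singular edge, so at most one coordinate of $x_w$ is zero. Since $\lim y_w=\lim z_w=x_w$, the points $y_w$ and $z_w$ can differ only in that coordinate, where both have positive valuation. As $G$ is divisible, it has an automorphism $\phi$ which fixes $\CC^\times$, multiplies $\nu$ by a positive constant, and takes $z_w$ to $y_w$. Apply $\phi$ to the known solution on $K'$. Since $\phi$ preserves limits, the resulting points $y_u=\phi(z_u)$ satisfy $y_u\equiv_{H(K')}z_u$.

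This solves the equations on $\Gamma^\sharp$, with $\lim y_v=x_v$ because $H_0\subseteq H(K)$. At each copy of an external vertex this forces $y_v=x_v$. So the solution descends to $\Gamma$.
\end{proof}

\subsection{A bound independent of the genus}

\begin{lemma}\label{lem: bound}
Suppose each $L_j$ has degree at most $\delta_j$ on every subcurve of $C$. Then the roots can be chosen so that $H(K)\subseteq H_\delta(S_\beta)$ for every root $K$.
\end{lemma}

\begin{proof}
The \emph{divergence} of a vertex of $\Gamma^\sharp$, or of a cluster, is the sum of the slopes of the edges leaving it. By \eqref{eqn: balancing}, the $j$-th coordinate of the divergence at a non-external vertex $v$ is at most $\deg L_j|_{C_v}$. At the copies of an external vertex $v$ these coordinates are non-negative, and their sum is at most $\deg L_j|_{C_v}$. So the positive parts of the $j$-th coordinates sum to at most $\delta_j$ over all vertices, and therefore over all clusters.

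Fix a tree of the forest. Its total divergence is zero, so the negative parts also sum to at most $\delta_j$. Hence at most $2\delta$ of its clusters have nonzero divergence. The slope of an edge is the total divergence on one side of it, so all slopes of the tree lie in $S_\beta$.

Now repeatedly delete univalent clusters of divergence zero, and suppress bivalent clusters of divergence zero. If the root is among the surviving clusters, these operations do not change its set of forms, because $E_0$ is the identity and $E_m\circ E_m=E_m$. If a single cluster survives we are done. Otherwise, each cluster on a path in the reduced tree either has nonzero divergence or carries a side branch ending in a cluster which does. So paths have at most $2\delta$ clusters. Take the root at a centre of the reduced tree. Every cluster is then within distance $\delta$ of it, and the claim follows from the definition of $H_\delta(S_\beta)$.
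\end{proof}

\subsection{Virtual classes}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
Restrict to the open substack of $\fM(\Acal_X)$ where each $L_j$ has degree at most $\delta_j$ on every subcurve. It contains the image of $p$. Let $\mathfrak T$ be the closed substack of maps with a trapped cycle, and put $\mathfrak Z=\Phi(\fN^\dag)$. This is closed and contains $\fU$, so it contains $\fL$. By Proposition~\ref{prop: lifting} and Lemma~\ref{lem: bound},
\[ \mathfrak Z\setminus\mathfrak T=\fL\setminus\mathfrak T. \]
This stack is irreducible of dimension $d$, so a $d$-dimensional class on it is determined by its restriction to $\fU$. By Lemma~\ref{lem: main part}, the class $\Phi_*[\fN^\dag]^{\vir}-[\fL]\in A_d(\mathfrak Z)$ therefore vanishes away from $\mathfrak T$. By excision it comes from $A_d(\mathfrak Z\cap\mathfrak T)$. The preimage of $\mathfrak Z\cap\mathfrak T$ under $p$ lies in $\Tup_\Lambda$. Applying $p^!$, and using \eqref{eqn: log class} and \eqref{eqn: orb class}, gives the theorem.
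\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor: lambda}]
Every curve in $\Tup_\Lambda$ has a non-separating node. Each subvariety of $\Tup_\Lambda$ thus has a finite cover on which a branch of such a node is chosen. There the residue gives a surjection from the Hodge bundle to the trivial line bundle. So $\lambda_g$ annihilates $A_*(\Tup_\Lambda)$. For the second statement, the image of $\Tup_\Lambda$ in $\overline{\mathcal M}_{g,n}$ is disjoint from the locus of curves of compact type.
\end{proof}

\section{Slope-sensitivity in rank three}\label{sec: example}

\noindent We prove Theorem~\ref{thm: example}. Recall the definition from \cite[Sections~4.1--4.2]{BNR}. For each pair $j<j'$ one chooses a smooth subdivision of the quadrant. It must have a ray through every edge slope in the quadrant of a naive stable map to $(X|D_j+D_{j'})$. A smooth subdivision of $\Sigma$ is slope-sensitive if it refines the pullbacks of these subdivisions along the coordinate projections.

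In genus zero the orbifold class is independent of the rooting parameters once they are large \cite[Theorem~Z]{BNR}. It is therefore given by \eqref{eqn: orb class}.

\subsection{The blowup}
Lines in the two factors of $X=\PP^7\times\PP^{13}$ have degree vectors $b_1=(3,3,3)$ and $b_2=(9,5,1)$ with respect to $D_1,D_2,D_3$. By balancing, every slope is a sum of some of the $b_i$ minus a sum of some of the $c_i$. So the slopes lie in the set $S$ consisting of zero and the following vectors with their negatives:
\[ b_1,\quad b_2,\quad b_1+b_2=(12,8,4),\quad c_1=(1,2,3),\quad c_2=(11,6,1), \]
\[ m=b_1-c_1=(2,1,0),\quad b_2-c_1=(8,3,-2). \]
The slopes for $(X|D_j+D_{j'})$ are projections of these. All of $S$ lies in the plane $\Pi$ defined by $h_0=\ell_1-2\ell_2+\ell_3$.

Put
\[ A=(1,1,1),\qquad P=(3,3,2),\qquad Q=(3,2,2),\qquad B=(5,4,3). \]
Then $h_0(A)=h_0(B)=0$, $h_0(P)=-1$, $h_0(Q)=1$, and
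\begin{equation}\label{eqn: m coordinates}
m=P+Q-4A=4B-3P-3Q.
\end{equation}
We have $c_1=3A-m$, $b_1=3A$, $B=3A+m$, $b_2=A+4m$ and $c_2=A+5m$. So the rays through $c_1,A,B,b_2,c_2,m$ occur in this order in $\Pi$.

We construct $\Sigma^\dag$ in three stages. First, insert into the octant the rays through
\[ (1,1,0),\quad A,\quad(2,2,1),\quad(2,1,1),\quad P,\quad Q,\quad B \]
in this order. Each insertion is the stellar subdivision of a two-dimensional cone. The result contains the cones $\langle A,P,Q\rangle$ and $\langle B,P,Q\rangle$.

Second, on these two cones we have
\[ 1\leq\ell_1/\ell_2\leq3/2,\qquad1\leq\ell_2/\ell_3\leq3/2,\qquad1\leq\ell_1/\ell_3\leq2. \]
Each interval defines a smooth cone in the corresponding quadrant, and no element of $S$ projects to its interior. Complete this cone to a smooth subdivision of the quadrant with a ray through every projection of an element of $S$ lying in the quadrant. Apply Lemma~\ref{lem: existence} to the linear forms defining the rays of these three subdivisions. None of them changes sign on our two cones, so both cones survive. The fan is now slope-sensitive. It respects $H_1(S)$, and $b_2,c_1,c_2$ lie on rays.

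Third, apply the procedure of Lemma~\ref{lem: existence} to $h_0$, never subdividing the cone $\langle P,Q\rangle$, which has weight $2$. The result is $\Sigma^\dag$. It is still slope-sensitive, and $h_0$ changes sign only on $\langle P,Q\rangle$, $\langle A,P,Q\rangle$ and $\langle B,P,Q\rangle$. In particular, the part of $\Pi\cap\RR^3_{\geq0}$ outside the open sector between $A$ and $B$ is a union of cones.

\subsection{The extra component}
The dual graph of a stable map in $\Mup_\Lambda(X)$ has at most four vertices. It is a star unless it is a path $v_1,w_1,w_2,v_2$, where $v_i$ has degree vector $b_i$ and each $w_i$ is contracted in $X$ and carries one marking. Let $\Gamma_+$ be the path with $p_i$ on $w_i$, and $\Gamma_-$ the path with the markings exchanged.

Restrict to the open substack of $\fM(\Acal^3)$ where the dual graph, with its markings and degrees, occurs in $\Mup_\Lambda(X)$. All degrees are non-negative, so this is a vector bundle over a smooth stack of curves with three line bundles.

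Let $\fS_\pm$ be the locus of maps with graph $\Gamma_\pm$ defined by monomial data. Here the sections vanish on $w_1$ and $w_2$, and vanish to order $b_{i,j}$ at the node of $v_i$. This is a subbundle of rank $6$ over a closed stratum of dimension $d-6$. So $\fS_\pm$ is closed and irreducible of dimension $d$. Let $\fS_\pm^\circ$ be the dense open substack where $v_1$ and $v_2$ are external.

If $\Gamma$ is a star, then so is each tree of its forest of clusters. Rooting at the centres gives $H(K)\subseteq H_1(S)$, so Proposition~\ref{prop: lifting} applies. Hence $\Phi(\fN^\dag)\subseteq\fL\cup\fS_+\cup\fS_-$, and
\begin{equation}\label{eqn: example class}
\Phi_*[\fN^\dag]^{\vir}=[\fL]+\mu_+[\fS_+]+\mu_-[\fS_-]
\end{equation}
for rational numbers $\mu_\pm$.

\begin{lemma}\label{lem: coefficients}
We have $\mu_-=0$ and $\mu_+>0$.
\end{lemma}

\begin{proof}
Suppose a point of $\fN^\dag$ lies over $\fS_-^\circ$, and apply Lemma~\ref{lem: edges} with $h=\ell_1-\ell_2$. Since $h(b_1)=0$, we have $\lim z_{w_1}^h\in\CC^\times$. Since $h(b_2)>0$, we have $\lim z_{w_2}^h=0$. But the edge from $w_2$ to $w_1$ has slope $b_2-c_1$, on which $h$ is positive. This contradicts the lemma, so $\mu_-=0$. We treat $\mu_+$ in three steps.

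\smallskip\noindent\textbf{Step I: the type over $\fS_+^\circ$ is unique.}
We use (R1), (R2) and Lemma~\ref{lem: chains}(ii). The edge leaving $v_i$ has as its cone the ray through $b_i$, and the next vertex has the same cone. So that vertex is $w_i$. The chain from $w_i$ to $p_i$ has slope $c_i$ and stays in $\Pi$. It has one vertex on each ray of $\Pi$ strictly between $b_i$ and $c_i$, and its edges have two-dimensional cones.

Now follow the path from $w_2$ to $w_1$, which has slope $-m$. It passes through the consecutive two-dimensional cones and rays of $\Pi$ until it reaches a vertex with cone $\langle B\rangle$. By \eqref{eqn: m coordinates} it continues with an edge in $\langle B,P,Q\rangle$, a vertex in $\langle P,Q\rangle$, and an edge in $\langle A,P,Q\rangle$. By (R1), the edge of this path at $w_1$ also has cone $\langle A,P,Q\rangle$. Cones do not repeat along a chain, so these edges coincide and the path ends there.

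\smallskip\noindent\textbf{Step II: the preimage of $\fS_+^\circ$ has dimension at most $d$.}
Fix a curve with dual graph $\Gamma^\dag$. Each $L_\rho$ is determined by its degrees and has a one-dimensional automorphism group. The section $s_\rho$ has one parameter for each connected component of the subgraph of vertices and edges whose cones do not contain $u_\rho$. As $\Gamma^\dag$ is a tree, the number of these components is
\[ 1-\#\{v:u_\rho\in\sigma_v\}+\#\{e:u_\rho\in\sigma_e\}. \]
The maps of the given type therefore form a stack of dimension
\[ d-\sum_v\dim\sigma_v+\sum_e(\dim\sigma_e-1). \]
The vertices $v_i$ and their edges contribute nothing. The vertices with cones $\langle A\rangle$, $\langle P,Q\rangle$, $\langle B\rangle$ and the two edges between them contribute $-(1+2+1)+(2+2)=0$. The rest of the graph divides into pairs, each consisting of a vertex on a ray and an edge in a two-dimensional cone. So the dimension is $d$.

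\smallskip\noindent\textbf{Step III: the preimage surjects onto $\fS_+^\circ$.}
On a curve of this type put $x^\dag_{v,\rho}=0$ if $u_\rho\in\sigma_v$, and $x^\dag_{v,\rho}=1$ otherwise. Take all gluing constants equal to $1$, except those indexed by $A,P,Q$ on the edge with cone $\langle A,P,Q\rangle$. These three may be arbitrary, since the corresponding slopes $-4,1,1$ are nonzero.

Every rank one monomial datum on a tree has a solution, found edge by edge from a root. Indeed, a non-negative slope allows any $\tau_e$. For a negative slope we have $\nu(y_v)>0$. We then solve $y_w=x_w$ for $\tau_e$ if $x_w\neq0$, and take $\nu(\tau_e)$ small if $x_w=0$. On each contracted component some $s_\rho$ has an isolated zero, so stability holds. We have thus defined points of $\fN^\dag$.

As $A,P,Q$ is a basis of $\ZZ^3$, the gluing constant on the middle edge of $\Gamma_+$ takes every value in $(\CC^\times)^3$. Every point of $\fS_+^\circ$ is obtained in this way, after rescaling the line bundles on the four components.

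\smallskip
The substack $\fS_+^\circ\setminus\fL$ is open in $\Phi(\fN^\dag)$, and it is nonempty because $\dim(\fL\setminus\fU)<d$. By Step~II, the intersection defining $\fN^\dag$ is proper over it. There $[\fN^\dag]^{\vir}$ is a combination of all the irreducible components with positive coefficients, by \cite[Proposition~7.1]{Ful} applied on smooth charts. By Step~III one of these components dominates $\fS_+$. Hence $\mu_+>0$.
\end{proof}

\subsection{The invariant}

\begin{proof}[Proof of Theorem~\ref{thm: example}]
By \eqref{eqn: example class} and Lemma~\ref{lem: coefficients}, it suffices to show that $\ev_1^*\eta^{17}$ has positive degree on $p^![\fS_+]$. Since $X$ is convex, $\Mup_\Lambda(X)$ is smooth over $\fM$ of the expected dimension. So $p^!$ is the Gysin pullback between smooth stacks.

The stable maps with graph $\Gamma_+$ form the variety $F=\PP(T_{\PP^7})\times\PP(T_{\PP^{13}})$, which parametrises a point of $X$ with a line through it in each factor. Let $\varphi_i$ be the first Chern class of the cotangent line to the $i$-th line at this point. The class $p^![\fS_+]$ is the Euler class on $F$ of the quotient of $\bigoplus_jH^0(C,L_j)$ by the subbundle $\fS_+$. Filtering by order of vanishing, this Euler class is
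\[ \prod_{j=1}^3\Big(D_j\prod_{l=1}^{b_{1,j}-1}(D_j+l\varphi_1)\prod_{l=1}^{b_{2,j}-1}(D_j+l\varphi_2)\Big). \]
The map $\ev_1\colon F\to X$ has fibres $\PP^6\times\PP^{12}$, on which $\varphi_1$ and $\varphi_2$ are the hyperplane classes. Exactly $6$ factors involve $\varphi_1$ and exactly $12$ involve $\varphi_2$. So the difference between the two invariants is
\[ \mu_+\cdot(2!)^3\cdot8!\cdot4!\cdot\int_XD_1D_2D_3\,\eta^{17}>0.\qedhere \]
\end{proof}

\begin{remark}\label{rem: gap}
The proposition in \cite[Section~4.4]{BNR} asserts that, on a slope-sensitive subdivision, no slope has two positive coordinates with respect to the generators of its cone. The slope $m=P+Q-4A$ above has two. The proof of that proposition uses a square of coordinate projections. The square need not commute when the cone has more than two generators, because a generator killed by the upper projection can survive the lower one. This does not happen in rank two.
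\end{remark}

\begin{thebibliography}{BHPSS}
\footnotesize

\bibitem[AC]{AC} D.~Abramovich and Q.~Chen, \emph{Stable logarithmic maps to Deligne--Faltings pairs II}, Asian J. Math. 18 (2014).

\bibitem[ACGS]{ACGS} D.~Abramovich, Q.~Chen, M.~Gross and B.~Siebert, \emph{Decomposition of degenerate Gromov--Witten invariants}, Compos. Math. 156 (2020).

\bibitem[ACW]{ACW} D.~Abramovich, C.~Cadman and J.~Wise, \emph{Relative and orbifold Gromov--Witten invariants}, Algebr. Geom. 4 (2017).

\bibitem[AMW]{AMW} D.~Abramovich, S.~Marcus and J.~Wise, \emph{Comparison theorems for Gromov--Witten invariants of smooth pairs and of degenerations}, Ann. Inst. Fourier 64 (2014).

\bibitem[AW]{AW} D.~Abramovich and J.~Wise, \emph{Birational invariance in logarithmic Gromov--Witten theory}, Compos. Math. 154 (2018).

\bibitem[Beh]{Beh} K.~Behrend, \emph{The product formula for Gromov--Witten invariants}, J. Algebraic Geom. 8 (1999).

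\bibitem[BHPSS]{BHPSS} Y.~Bae, D.~Holmes, R.~Pandharipande, J.~Schmitt and R.~Schwarz, \emph{Pixton's formula and Abel--Jacobi theory on the Picard stack}, Acta Math. 230 (2023).

\bibitem[BNR1]{BNR} L.~Battistella, N.~Nabijou and D.~Ranganathan, \emph{Gromov--Witten theory via roots and logarithms}, Geom. Topol. 28 (2024), 3309--3355; arXiv:2203.17224.

\bibitem[BNR2]{BNR2} L.~Battistella, N.~Nabijou and D.~Ranganathan, \emph{Logarithmic negative tangency and root stacks}, J. Eur. Math. Soc.; arXiv:2402.08014.

\bibitem[Bou]{Bou} P.~Bousseau, \emph{Tropical refined curve counting from higher genera and lambda classes}, Invent. Math. 215 (2019).

\bibitem[BS]{BS} Y.~Bae and J.~Schmitt, \emph{Chow rings of stacks of prestable curves I}, with an appendix joint with J.~Skowera, Forum Math. Sigma 10 (2022).

\bibitem[Che]{Chen} Q.~Chen, \emph{Stable logarithmic maps to Deligne--Faltings pairs I}, Ann. of Math. 180 (2014).

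\bibitem[Cru]{Cru} R.~Crumplin, \emph{Moduli spaces of twisted maps to smooth pairs}, arXiv:2501.15171.

\bibitem[DP]{DP} C.~De Concini and C.~Procesi, \emph{Complete symmetric varieties II}, Adv. Stud. Pure Math. 6 (1985).

\bibitem[FT]{FT} M.~Farajzadeh-Tehrani, \emph{Pseudoholomorphic curves relative to a normal crossings symplectic divisor: compactification}, Geom. Topol. 26 (2022).

\bibitem[Ful]{Ful} W.~Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem[FWY]{FWY} H.~Fan, L.~Wu and F.~You, \emph{Higher genus relative Gromov--Witten theory and double ramification cycles}, J. Lond. Math. Soc. 103 (2021); arXiv:1907.07133.

\bibitem[GS]{GS} M.~Gross and B.~Siebert, \emph{Logarithmic Gromov--Witten invariants}, J. Amer. Math. Soc. 26 (2013).

\bibitem[HPS]{HPS} D.~Holmes, A.~Pixton and J.~Schmitt, \emph{Multiplicativity of the double ramification cycle}, Doc. Math. 24 (2019).

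\bibitem[Joh]{Joh} S.~Johnston, \emph{Punctured log Gromov--Witten theory of log modifications and double ramification cycles with target log variety}, arXiv:2609.16602.

\bibitem[Kre]{Kre} A.~Kresch, \emph{Cycle groups for Artin stacks}, Invent. Math. 138 (1999).

\bibitem[Man]{Man} C.~Manolache, \emph{Virtual pull-backs}, J. Algebraic Geom. 21 (2012).

\bibitem[NR]{NR} N.~Nabijou and D.~Ranganathan, \emph{Gromov--Witten theory with maximal contacts}, Forum Math. Sigma 10 (2022).

\bibitem[Ols]{Ols} M.~Olsson, \emph{(Log) twisted curves}, Compos. Math. 143 (2007).

\bibitem[TY1]{TY1} H.-H.~Tseng and F.~You, \emph{Higher genus relative and orbifold Gromov--Witten invariants}, Geom. Topol. 24 (2020).

\bibitem[TY2]{TY2} H.-H.~Tseng and F.~You, \emph{A Gromov--Witten theory for simple normal-crossing pairs without log geometry}, Comm. Math. Phys. 401 (2023).

\bibitem[Wis]{Wise} J.~Wise, \emph{Uniqueness of minimal morphisms of logarithmic schemes}, Algebr. Geom. 6 (2019).

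\end{thebibliography}

\end{document}
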